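\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\td}[1]{\widetilde{#1}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\dlog}{dlog}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short computation of the zeta motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont attached to the Ball--Rivoal integrals a family of mixed Tate motives~$\Z^{(n)}$. He proved that~$\Z^{(n)}$ is an extension of~$\Q(-2)\oplus\cdots\oplus\Q(-n)$ by~$\Q(0)$, with a period matrix which has first row~$(1,\zeta(2),\ldots,\zeta(n))$ and is otherwise diagonal. We give a short proof of this theorem. The quotient is split by the squaring map of a torus, and the de Rham basis comes from products of logarithmic differentials on the faces of a cube. We use no extension group, no full faithfulness of a realization functor and no explicit compactification. We also write down the cycles that compute the coefficients of the associated linear forms in zeta values, which answers a question of Dupont.
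\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cycles for linear forms in zeta values}

Much of what is known about the arithmetic of the numbers~$\zeta(k)=\sum_{m\geq 1}m^{-k}$ comes from integrals whose values are rational linear combinations of them. Fix an integer~$n\geq 2$, write~$t=x_1\cdots x_n$, and consider
\begin{equation}\label{eq: integral}
\int_{[0,1]^n}\omega\ ,\qquad \omega=\frac{P(x_1,\ldots,x_n)}{(1-t)^N}\,dx_1\cdots dx_n\qquad (P\in\Q[x_1,\ldots,x_n],\ N\geq 0)\ .
\end{equation}
The form~$\omega$ is called \emph{integrable} when the integral converges absolutely. Beukers~\cite{beukers} and Rhin--Viola~\cite{rhinviola} used the case~$n=2$ to study~$\zeta(2)$. Ball and Rivoal~\cite{ballrivoal} used large values of~$n$ to show that~$\zeta(k)$ is irrational for infinitely many odd~$k$.

Dupont~\cite{dupont} explained the values of these integrals by computing a motive. The purpose of this article is to give a simpler proof of his main theorem, which is Theorem~\ref{thm: main} below. We begin with its concrete consequence. Let~$\tau$ be the involution of the torus that inverts every coordinate.

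\begin{thm}\label{thm: linear forms}
The relative~$n$-cycles~$\sigma_2,\ldots,\sigma_n$ in~$(\C^*)^n-\{t=1\}$, with rational coefficients, defined by formula~\eqref{eq: sigma} below have the following properties.
\begin{enumerate}
\item For every integrable~$\omega$ there are rational numbers~$a_0(\omega),a_2(\omega),\ldots,a_n(\omega)$ such that
$$\int_{[0,1]^n}\omega=a_0(\omega)+\sum_{k=2}^n a_k(\omega)\,\zeta(k)\qquad\text{and}\qquad a_k(\omega)=(2\pi i)^{-k}\int_{\sigma_k}\omega\quad(2\leq k\leq n)\ .$$
\item We have~$\tau_*\sigma_k=(-1)^{k-1}\sigma_k$. Hence, for~$2\leq k\leq n$, the coefficient~$a_k(\omega)$ vanishes if~$\tau^*\omega=\omega$ and~$k$ is even, or if~$\tau^*\omega=-\omega$ and~$k$ is odd.
\end{enumerate}
\end{thm}

This is an explicit version of~\cite[Theorems 1.1 and 1.2]{dupont}, where the cycles are shown to exist and the symmetry holds up to homology.

\subsection{The period matrix of the zeta motives}

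The integrals~\eqref{eq: integral} are periods of the \emph{zeta motive}~$\Z^{(n)}$, a mixed Tate motive over~$\Q$ whose definition is recalled in \S\ref{par: definition}. Among the integrable forms are the \emph{Eulerian forms}
\begin{equation}\label{eq: eulerian}
\omega_0=dx_1\cdots dx_n\ ,\qquad \omega_k=\left(\Big(t\frac{d}{dt}\Big)^{n-k}\frac{t}{1-t}\right)\frac{dx_1}{x_1}\cdots\frac{dx_n}{x_n}\quad (2\leq k\leq n)\ .
\end{equation}

\begin{thm}[{Dupont \cite[Theorems 1.3 and 1.4, \S\S 4.4--4.5]{dupont}}]\label{thm: main}
Let~$n\geq 2$.
\begin{enumerate}
\item The motive~$\Z^{(n)}$ belongs to~$\MT(\mathbb{Z})$ and sits in an exact sequence
\begin{equation}\label{eq: main sequence}
0\longrightarrow\Q(0)\longrightarrow\Z^{(n)}\longrightarrow\Q(-2)\oplus\cdots\oplus\Q(-n)\longrightarrow 0\ .
\end{equation}
The involution of the quotient induced by~$\tau$ equals~$(-1)^{k-1}$ on~$\Q(-k)$.
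\item There are a basis~$(v_0,v_2,\ldots,v_n)$ of~$\Z^{(n)}_\dR$, with~$v_k$ of pure weight~$2k$, and a basis~$(\varphi_0,\varphi_2,\ldots,\varphi_n)$ of~$\Z^{(n),\vee}_\B$, uniquely determined by the first one, such that
\begin{equation}\label{eq: matrix}
\big(\langle\varphi_k,v_l\rangle\big)_{k,l}=
\begin{pmatrix}
1&\zeta(2)&\zeta(3)&\cdots&\zeta(n)\\
0&(2\pi i)^2&0&\cdots&0\\
0&0&(2\pi i)^3&\cdots&0\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
0&0&0&\cdots&(2\pi i)^n
\end{pmatrix}.
\end{equation}
Both bases are compatible with the weight filtration and with~\eqref{eq: main sequence}, and~$\varphi_0$ is the class of~$[0,1]^n$.
\item One can take for~$v_k$ the class of the Eulerian form~$\omega_k$.
\end{enumerate}
\end{thm}

Here is the argument for (1) and (2). A residue sequence identifies~$\Z^{(n)}/\Q(0)$ with a Tate twist of a relative cohomology group of the torus~$\{t=1\}$, and counting cells shows that this group has rank~$n-1$. For~$2\leq k\leq n$, place the form~$\dlog x_2\wedge\cdots\wedge\dlog x_k$ on the face~$x_{k+1}=\cdots=x_n=1$ of the torus. Squaring the coordinates multiplies its class by~$2^{k-1}$. These~$n-1$ eigenvalues are distinct, so the quotient splits. On the corresponding face of affine space, the form
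$$\frac{dx_1\cdots dx_k}{1-x_1\cdots x_k}=-\dlog(1-x_1\cdots x_k)\wedge\dlog x_2\wedge\cdots\wedge\dlog x_k$$
defines~$v_k$. The left-hand side shows that its period is~$\zeta(k)$, and the right-hand side that its weight is~$2k$.

\subsection{Related work and open questions}

The proof in~\cite{dupont} has two difficult steps, and the argument above replaces both.
\begin{enumerate}[--]
\item The semisimplicity of~$\Z^{(n)}/\Q(0)$ is proved there in two ways. The first~\cite[\S 4.3]{dupont} is an induction through long exact sequences which uses~$\tau$ and the vanishing of~$\mathrm{Ext}^1(\Q(-2k),\Q(0))$, a consequence of Borel's theorem. The second~\cite[\S 4.6]{dupont} solves a recursion for period matrices involving Eulerian numbers, and then invokes the full faithfulness of the Hodge realization. We take the eigenspaces of one endomorphism. Borel's theorem then matters only for the existence of the category in which the statement is made.
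\item The weights of the Eulerian forms are found in~\cite[\S 3.5]{dupont} by a chase in a double complex, followed by the chart-by-chart study of a compactification built by iterated blow-ups. We work with the forms on the faces, for which any compactification will do (Lemma~\ref{lem: dlog}). The Eulerian forms play no part in the proof of (1) and (2); we recognize them afterwards by their periods.
\end{enumerate}
Dupont and Fres\'an~\cite{dupontfresan} later treated the hypersurfaces~$\{zt=1\}$ for~$z\neq 0,1$. In that setting the quotient is a twisted symmetric power of the Kummer motive, which they prove by means of motives of configuration spaces.

Several ingredients are kept from~\cite{dupont}, and are proved again here. They are the residue sequence (which according to~\cite{dupontfresan} goes back to a letter of Deligne), the maps attached to the faces, the decomposition of the compact torus into hypersimplices, and the remark that~$\zeta(k)\neq 0$ forces~$v_k\neq 0$. Splitting a motive by multiplication maps is a classical device: see~\cite{deningermurre} for abelian schemes, and~\cite{totaro} for the weight filtration of toric varieties. Lemma~\ref{lem: dlog} is a standard property of logarithmic forms, for which~\cite[\S 1]{browndupont} gives background. Our contribution to (1) and (2) is to see that these two devices dispose of both difficult steps.

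The problem of describing the cycles~$\sigma_k$ is raised in~\cite[\S 1.3 and Remark 5.2]{dupont}. That paper gives a contour for~$k=n$, extending~\cite[Lemma 2.6]{rhinviola}, and residue formulas for forms with simple poles. Our cycles are modelled on the contours around the poles of~$1/(e^s-1)$ in Riemann's first proof of the functional equation; to our knowledge they are new. We do not know whether they lead to better estimates for the coefficients~$a_k(\omega)$.

\subsection{Contents}

The general results that we quote are listed in \S\ref{sec: recollections}, and the zeta motives are defined in \S\ref{sec: definition}. Parts (1) and (2) of Theorem~\ref{thm: main} are proved in \S\ref{sec: computation}. In \S\ref{sec: linear forms} we construct the cycles and deduce part (3) and Theorem~\ref{thm: linear forms}.

\section{Mixed Tate motives and relative cohomology}\label{sec: recollections}

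Nothing in this section is specific to the zeta motives. Varieties are defined over~$\Q$, and (co)homology has rational coefficients.

\subsection{Mixed Tate motives}

We refer to~\cite{levine} and~\cite[\S\S 1--2]{delignegoncharov} for the abelian category~$\MT(\Q)$. Every object~$M$ has a functorial and exact weight filtration~$W$, and~$\mathrm{gr}^W_{2k}M$ is a sum of copies of~$\Q(-k)$. The Betti and de Rham realizations~$M\mapsto M_\B$ and~$M\mapsto M_\dR$ are exact and faithful, so they detect isomorphisms. The period pairing~$M_\B^\vee\otimes M_\dR\to\C$ becomes perfect over~$\C$; for~$M=\Q(-k)$ its image is~$(2\pi i)^k\Q$. The Hodge filtration~$F$ gives a functorial grading
$$M_\dR=\bigoplus_k\, (F^k\cap W_{2k})M_\dR\ ,$$
and the elements of the summand of index~$k$ are said to have \emph{pure weight}~$2k$. The subcategory~$\MT(\mathbb{Z})$ consists of the objects for which every subquotient that is an extension of some~$\Q(-k)$ by~$\Q(1-k)$ is split.

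\subsection{Relative cohomology}

Let~$V$ be a closed subvariety of a smooth variety~$U$. Suppose that~$U$, the components of~$V$ and all their intersections are smooth and have mixed Tate motives. Then there are objects~$H^r(U,V)\in\MT(\Q)$, functorial in the pair, whose realizations are the usual relative cohomology groups~\cite{voevodsky,levine,huber}. They obey the K\"unneth formula and have the following properties. For the first three, see~\cite{voevodsky} and~\cite[Appendix A]{dupontfresan}; for the last, see~\cite[\S\S 8.2--8.3]{hodge3}.

\begin{enumerate}[(a)]
\item \emph{Excision.} If~$f:U'\to U$ is proper and is an isomorphism over~$U-V$, then~$f^*:H^r(U,V)\to H^r(U',f^{-1}V)$ is an isomorphism.
\item \emph{Residue sequence.} If~$A$ is a smooth divisor, with no component in common with~$V$, and~$A\cup V$ is a simple normal crossing divisor, then there is a long exact sequence
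$$\cdots\to H^{r-2}(A,A\cap V)(-1)\to H^r(U,V)\to H^r(U-A,V-A)\to H^{r-1}(A,A\cap V)(-1)\to\cdots$$
\item \emph{Face maps.} If~$V=V'\cup V''$, there is a morphism~$H^{r-1}(V',V'\cap V'')\to H^r(U,V)$, natural in~$(U,V',V'')$. If a chain~$c$ has boundary~$c'+c''$, with~$c'$ in~$V'$ and~$c''$ in~$V''$, then the transpose of this morphism sends~$[c]$ to~$[c']$.
\item \emph{Filtrations.} Let~$U$ be irreducible of dimension~$d$, with~$\dim V<d$. Then~$H^d(U,V)$ has weights at most~$2d$. A regular~$d$-form~$\eta$ on~$U$ defines a class in~$H^d_\dR(U,V)$, whose periods are the integrals of~$\eta$ on relative cycles. This class lies in~$F^d$ if~$\eta$ has at most simple poles on some smooth compactification of~$U$ with normal crossing boundary.
\end{enumerate}
The last assertion comes straight from the definition of~$F$. In top degree, simple poles are logarithmic poles, so~$(\eta,0)$ is a cocycle in the step~$F^d$ of the cone of logarithmic de Rham complexes that computes~$H^\bullet_\dR(U,V)$.

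\begin{lem}\label{lem: dlog}
In the setting of \textup{(d)}, suppose that the regular form~$\eta$ equals~$\pm\dlog f_1\wedge\cdots\wedge\dlog f_d$, where the~$f_l$ are non-zero rational functions on~$U$. Then its class in~$H^d_\dR(U,V)$ has pure weight~$2d$.
\end{lem}

\begin{proof}
Take any smooth compactification of~$U$ with normal crossing boundary. At the generic point of a boundary component with local equation~$y$, write~$f_l=y^{m_l}g_l$ with~$g_l$ a unit. Then~$\dlog f_l=m_l\dlog y+\dlog g_l$. Since~$\dlog y\wedge\dlog y=0$, the pole of~$\eta$ is at most simple. By (d), its class lies in~$F^d\cap W_{2d}$.
\end{proof}

\section{The zeta motives and their faces}\label{sec: definition}

We recall the definition of~$\Z^{(n)}$ from~\cite[\S 3.1]{dupont}, and introduce the two relative cycles on which we will test de Rham classes.

\subsection{The definition}\label{par: definition}

In~$X_n=\mathbb{A}^n_\Q$, let~$A_n$ be the torus~$\{t=1\}$ and let~$B_n$ be the union of the~$2n$ hyperplanes~$\{x_l=0\}$ and~$\{x_l=1\}$. Blow up the point~$\mathbf{1}=(1,\ldots,1)$ to obtain~$\td{X}_n$. Write~$E_n$ for the exceptional divisor,~$\td{A}_n$ for the strict transform of~$A_n$, and~$D_n\supset E_n$ for the preimage of~$B_n$.

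The divisor~$\td{A}_n\cup D_n$ has simple normal crossings. Indeed, a point of~$A_n$ other than~$\mathbf{1}$ has non-zero coordinates, at most~$n-2$ of which equal~$1$, so~$A_n$ is transverse there to the strata of~$B_n$. Near~$\mathbf{1}$, in the coordinates~$\log x_l$, the divisor~$A_n\cup B_n$ consists of~$n+1$ hyperplanes, any~$n$ of which are independent. All strata have mixed Tate motives, being built from split tori and affine or projective spaces by blowing up a point and taking complements.

\begin{defi}
We set
$$\Z^{(n)}=H^n(\td{X}_n-\td{A}_n,\,D_n-\td{A}_n)\qquad\text{and}\qquad \T_n=H^{n-1}(A_n,\,A_n\cap B_n)\ .$$
\end{defi}

The motive~$\T_n$ is called~$\T^{(n-1)}$ in~\cite{dupont}. We leave aside the trivial case~$\Z^{(1)}=H^1(\mathbb{A}^1,\{0,1\})=\Q(0)$.

Along~$E_n$, the form~$dx_1\cdots dx_n$ vanishes to order~$n-1$ and the function~$1-t$ to order~$1$. A form~\eqref{eq: integral} with~$N\leq n-1$ is therefore regular on~$\td{X}_n-\td{A}_n$, and has a class in~$\Z^{(n)}_\dR$.

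\subsection{The cube and the simplex}

Let~$\square_n$ be the closure of~$(0,1)^n$ in~$\td{X}_n(\R)$. It is a cube whose vertex~$\mathbf{1}$ has been replaced by a facet in~$E_n$. With~$y_l=1-x_l$, this facet consists of the directions~$[y_1:\cdots:y_n]$ with all~$y_l\geq 0$, whereas~$\td{A}_n\cap E_n$ has equation~$\sum y_l=0$. Thus~$\square_n$ avoids~$\td{A}_n$, and it defines a class in~$\Z^{(n),\vee}_\B$.

Let~$\Delta_n=\{u\in\R_{\geq 0}^n\mid u_1+\cdots+u_n=1\}$, a simplex of dimension~$n-1$. The map
$$\delta_n:\Delta_n\to A_n(\C)\ ,\qquad u\mapsto (e^{2\pi i u_1},\ldots,e^{2\pi i u_n})$$
sends the facet~$\{u_l=0\}$ into~$\{x_l=1\}$, so it defines a class in~$\T_{n,\B}^\vee$.

\subsection{The face maps}

Let~$n\geq 3$. The strict transform of~$\{x_n=1\}$ is a copy of~$\td{X}_{n-1}$. It meets~$\td{A}_n$ along~$\td{A}_{n-1}$, and the other components of~$D_n$ along~$D_{n-1}$. Likewise, the component~$\{x_n=1\}$ of~$A_n\cap B_n$ is a copy of~$A_{n-1}$, which meets the other components along~$A_{n-1}\cap B_{n-1}$. Property (c) gives morphisms~$\Z^{(n-1)}\to\Z^{(n)}$ and~$\T_{n-1}\to\T_n$.

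The facet~$\{x_n=1\}$ of~$\square_n$ is~$\pm\square_{n-1}$, and the facet~$\{u_n=0\}$ of~$\delta_n$ is~$\pm\delta_{n-1}$. We multiply the two morphisms by these signs. By composition we obtain, for~$2\leq k\leq n$, morphisms~$\iota_k:\Z^{(k)}\to\Z^{(n)}$ and~$\kappa_k:\T_k\to\T_n$ such that
\begin{equation}\label{eq: faces}
\langle[\square_n],\iota_k(v)\rangle=\langle[\square_k],v\rangle\qquad\text{and}\qquad\langle[\delta_n],\kappa_k(w)\rangle=\langle[\delta_k],w\rangle
\end{equation}
for all de Rham classes~$v$ and~$w$.

\section{Computation of the period matrix}\label{sec: computation}

We prove parts (1) and (2) of Theorem~\ref{thm: main}. Lemma~\ref{lem: dlog} is applied twice, first on the faces of the torus and then on those of affine space.

\subsection{The residue sequence}

\begin{prop}\label{prop: residue}
The motive~$\T_n$ has rank~$n-1$, and there is an exact sequence
\begin{equation}\label{eq: residue}
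0\longrightarrow\Q(0)\longrightarrow\Z^{(n)}\stackrel{p}{\longrightarrow}\T_n(-1)\longrightarrow 0
\end{equation}
in which the de Rham realization of~$\Q(0)$ is spanned by~$v_0=[dx_1\cdots dx_n]$.
\end{prop}

\begin{proof}
The homotopy~$x_l\mapsto x_l/|x_l|^\rho$, for~$0\leq\rho\leq 1$, retracts~$A_n(\C)$ onto the compact torus~$K=A_n(\C)\cap(S^1)^n$ and preserves each subset~$\{x_l=1\}$. The Betti cohomology of~$(A_n,A_n\cap B_n)$ is therefore the compactly supported cohomology of~$K-B_n(\C)$. Writing~$x_l=e^{2\pi i u_l}$, we have
$$K-B_n(\C)\cong\bigsqcup_{j=1}^{n-1}\,\{u\in(0,1)^n\mid u_1+\cdots+u_n=j\}\ .$$
These are~$n-1$ open convex cells of dimension~$n-1$. Hence~$H^r(A_n,A_n\cap B_n)$ has rank~$n-1$ for~$r=n-1$ and is zero otherwise.

The pair~$(X_n,B_n)$ is the~$n$-th power of~$(\mathbb{A}^1,\{0,1\})$. By the K\"unneth formula, its cohomology is a single~$\Q(0)$ in degree~$n$, with de Rham generator~$dx_1\cdots dx_n$. Now apply (b) to the divisor~$\td{A}_n$ in~$(\td{X}_n,D_n)$, and use (a) to remove the blow-ups. We get an exact sequence
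$$H^{n-2}(A_n,A_n\cap B_n)(-1)\to H^n(X_n,B_n)\to\Z^{(n)}\to\T_n(-1)\to H^{n+1}(X_n,B_n)$$
whose outer terms vanish.
\end{proof}

\subsection{The power maps}

For an integer~$m\neq 0$, the map~$(x_1,\ldots,x_n)\mapsto(x_1^m,\ldots,x_n^m)$ sends~$A_n$ and each of its subtori~$\{x_l=1\}$ to themselves. It induces an endomorphism~$\psi_m$ of~$\T_n$, and these endomorphisms commute with the face maps. The involution of~$\Z^{(n)}/\Q(0)=\T_n(-1)$ induced by~$\tau$ is by definition~$\psi_{-1}$.

\begin{prop}\label{prop: splitting}
We have~$\T_n(-1)\cong\Q(-2)\oplus\cdots\oplus\Q(-n)$, and~$\psi_m$ acts on the summand~$\Q(-k)$ as~$m^{k-1}$.
\end{prop}

\begin{proof}
For~$2\leq k\leq n$, the form~$\dlog x_2\wedge\cdots\wedge\dlog x_k$ is regular and of top degree on~$A_k$. Let~$w_k\in\T_{n,\dR}$ be the image of its class under~$\kappa_k$. By Lemma~\ref{lem: dlog},~$w_k$ has pure weight~$2k-2$. From~$\dlog x^m=m\dlog x$ and~\eqref{eq: faces} we get
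$$\psi_m(w_k)=m^{k-1}w_k\qquad\text{and}\qquad\langle[\delta_n],w_k\rangle=(2\pi i)^{k-1}\int_{\Delta_k}du_2\cdots du_k\neq 0\ .$$
So~$w_2,\ldots,w_n$ are non-zero eigenvectors of~$\psi_2$ with distinct eigenvalues. Since~$\T_n$ has rank~$n-1$, they form a basis of~$\T_{n,\dR}$.

Let~$M_k\subset\T_n$ be the kernel of~$\psi_2-2^{k-1}$ in~$\MT(\Q)$. Its de Rham realization is the line~$\Q w_k$, so~$M_k\cong\Q(1-k)$. The morphism~$\bigoplus_k M_k\to\T_n$ is an isomorphism, and~$\psi_m-m^{k-1}$ vanishes on~$M_k$, because both statements hold in the de Rham realization.
\end{proof}

\subsection{The two bases}\label{par: bases}

\begin{proof}[Proof of Theorem~\ref{thm: main}, parts \textup{(1)} and \textup{(2)}]
Propositions~\ref{prop: residue} and~\ref{prop: splitting} give the sequence~\eqref{eq: main sequence} and, for~$m=-1$, the action of~$\tau$. The weights of~$\Z^{(n)}$ are~$0,4,6,\ldots,2n$, each with multiplicity one. If a subquotient is an extension of~$\Q(-k)$ by~$\Q(1-k)$, then~$k\geq 3$. It is then a subquotient of the semisimple object~$\Z^{(n)}/W_0\Z^{(n)}$, so it splits. Thus~$\Z^{(n)}$ is in~$\MT(\mathbb{Z})$, and (1) is proved.

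For~$2\leq k\leq n$, the form
$$\lambda_k=\frac{dx_1\cdots dx_k}{1-x_1\cdots x_k}=-\dlog(1-x_1\cdots x_k)\wedge\dlog x_2\wedge\cdots\wedge\dlog x_k$$
is regular on~$\td{X}_k-\td{A}_k$ by \S\ref{par: definition}. Put~$v_k=\iota_k[\lambda_k]$ and~$\varphi_0=[\square_n]$. By Lemma~\ref{lem: dlog},~$v_k$ has pure weight~$2k$. We have~$\langle\varphi_0,v_0\rangle=1$, and by~\eqref{eq: faces},
$$\langle\varphi_0,v_k\rangle=\int_{[0,1]^k}\lambda_k=\sum_{m\geq 1}\int_{[0,1]^k}(x_1\cdots x_k)^{m-1}dx_1\cdots dx_k=\zeta(k)\ .$$
This is the first row of~\eqref{eq: matrix}. It shows that~$v_0,v_2,\ldots,v_n$ are non-zero, so they form a graded basis of~$\Z^{(n)}_\dR$.

For~$2\leq k\leq n$, let~$p_k:\Z^{(n)}\to\Q(-k)$ be the corresponding component of~$p$. For reasons of weight it kills~$v_l$ when~$l\neq k$. As it is surjective, it does not kill~$v_k$. Choose the element of~$\Q(-k)_\B^\vee$ whose pairing with~$p_k(v_k)$ is~$(2\pi i)^k$, and let~$\varphi_k$ be its composite with~$p_k$. This gives the other rows of~\eqref{eq: matrix}. The matrix is invertible, so the~$\varphi_k$ form a basis, and they are unique because the pairing is perfect. By construction,~$\varphi_k$ vanishes on~$W_{2k-2}\Z^{(n)}_\B$, and~$\varphi_2,\ldots,\varphi_n$ come from the summands of the quotient in~\eqref{eq: main sequence}. These are the required compatibilities.
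\end{proof}

\begin{rem}
Let~$\Z^{(n),\mathrm{odd}}$ be the intersection of the kernels of the~$p_k$ for~$k$ even. Its period matrix is obtained from~\eqref{eq: matrix} by deleting the rows and columns of even index~$k\geq 2$. The face map~$\Z^{(n-1)}\to\Z^{(n)}$ sends each~$v_k$ to~$v_k$, so these subobjects form an inductive system. This is the odd zeta motive of~\cite{dupont}.
\end{rem}

\section{Explicit cycles and linear forms}\label{sec: linear forms}

We now represent the classes~$\varphi_k$ by cycles, and use them to prove Theorem~\ref{thm: main}(3) and Theorem~\ref{thm: linear forms}.

\subsection{The cycles}

Consider the map
$$\varepsilon:\C\times\Delta_n\to(\C^*)^n\ ,\qquad (s,u)\mapsto(e^{-su_1},\ldots,e^{-su_n})\ .$$
It pulls back~$t$ to~$e^{-s}$, and~$\dlog x_1\wedge\cdots\wedge\dlog x_n$ to~$(-1)^ns^{n-1}ds\,du_2\cdots du_n$. For~$j\in\mathbb{Z}$, let~$\gamma_j$ be the circle~$s=2\pi ij+e^{i\theta}$, run counterclockwise. Orient~$\gamma_j\times\Delta_n$ by the form~$(-1)^nd\theta\,du_2\cdots du_n$, and put
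$$c_j=c_j^{(n)}=\varepsilon_*(\gamma_j\times\Delta_n)\ .$$
This chain avoids~$A_n$ because~$e^{-s}\neq 1$ on~$\gamma_j$. Its boundary lies in the hyperplanes~$\{x_l=1\}$, so it has a class in~$\Z^{(n),\vee}_\B$. For a rational function~$f$ with no pole in~$\C^*-\{1\}$, integration over the simplex gives
\begin{equation}\label{eq: one variable}
\int_{c_j}f(t)\,\frac{dx_1}{x_1}\cdots\frac{dx_n}{x_n}=\oint_{\gamma_j}f(e^{-s})\,\frac{s^{n-1}}{(n-1)!}\,ds\ .
\end{equation}

\begin{prop}\label{prop: periods}
For~$j\in\mathbb{Z}$ and~$2\leq k\leq n$, we have
$$\langle[c_j],v_0\rangle=0\qquad\text{and}\qquad\langle[c_j],v_k\rangle=\int_{c_j}\omega_k=(2\pi i)^k\,\frac{j^{k-1}}{(k-1)!}\ .$$
\end{prop}

\begin{proof}
The first equality is~\eqref{eq: one variable} for~$f(t)=t$, where the integrand is entire. Under~$t=e^{-s}$, the operator~$t\,d/dt$ becomes~$-d/ds$ and the function~$t/(1-t)$ becomes~$1/(e^s-1)$. Integrating by parts~$n-k$ times in~\eqref{eq: one variable}, we find
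$$\int_{c_j}\omega_k=\oint_{\gamma_j}\frac{s^{k-1}}{(k-1)!}\,\frac{ds}{e^s-1}=2\pi i\,\frac{(2\pi ij)^{k-1}}{(k-1)!}\ .$$
The result does not depend on~$n$, and for~$n=k$ it is the integral of~$\lambda_k$ over~$c_j^{(k)}$.

For~$n\geq 3$, the facet~$\{u_n=0\}$ contributes~$(-1)^{n-1}c_j^{(n-1)}$ to the boundary of~$c_j^{(n)}$. The facet~$\{x_n=1\}$ contributes~$(-1)^{n-1}\square_{n-1}$ to the boundary of~$\square_n$. The signs agree, so the transpose of~$\iota_k$ sends~$[c_j^{(n)}]$ to~$[c_j^{(k)}]$. Hence~$\langle[c_j],v_k\rangle$ is also the integral of~$\lambda_k$ over~$c_j^{(k)}$.
\end{proof}

Comparing with~\eqref{eq: matrix}, we see that~$[c_j]=q(j)$, where
$$q(z)=\sum_{k=2}^n\frac{z^{k-1}}{(k-1)!}\,\varphi_k\ .$$
The classes~$\varphi_k=q^{(k-1)}(0)$ can therefore be recovered by Lagrange interpolation. Put~$h=\lfloor n/2\rfloor$ and define
\begin{equation}\label{eq: sigma}
\sigma_k=\sum_{j=-h}^{h}L_j^{(k-1)}(0)\;c_j\ ,\qquad\text{where}\qquad L_j(z)=\prod_{\substack{-h\leq l\leq h\\ l\neq j}}\frac{z-l}{j-l}
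\end{equation}
and~$L_j^{(k-1)}$ is the derivative of order~$k-1$. Since~$\deg q\leq n-1\leq 2h$, we have~$q(z)=\sum_jL_j(z)\,q(j)$, and hence
\begin{equation}\label{eq: sigma phi}
[\sigma_k]=\varphi_k\qquad(2\leq k\leq n)\ .
\end{equation}

\subsection{The Eulerian forms}

\begin{proof}[Proof of Theorem~\ref{thm: main}, part \textup{(3)}]
We have~$v_0=[\omega_0]$ by definition. For~$k\geq 2$, the form~$\omega_k$ is of type~\eqref{eq: integral} with~$N=n-k+1\leq n-1$, so it has a class in~$\Z^{(n)}_\dR$. On the open cube it equals~$\sum_{m\geq 1}m^{n-k}t^{m-1}dx_1\cdots dx_n$, whose integral is~$\zeta(k)$. Together with Proposition~\ref{prop: periods}, this shows that~$[\omega_k]-v_k$ pairs to zero with~$\varphi_0$ and with every~$[c_j]$. These classes span~$\Z^{(n),\vee}_\B$ by~\eqref{eq: sigma phi}, so~$[\omega_k]=v_k$.
\end{proof}

\subsection{The coefficients and their parity}

\begin{lem}\label{lem: integrable}
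An integrable form~$\omega$ is regular on~$\td{X}_n-\td{A}_n$.
\end{lem}

\begin{proof}
Only a pole along~$E_n$ has to be excluded. In the chart~$(1-x_1,\ldots,1-x_n)=(z_1,z_1z_2,\ldots,z_1z_n)$, a non-zero~$\omega$ can be written~$z_1^m\,g\,dz_1\cdots dz_n$, with~$g$ a unit at the generic point of~$E_n=\{z_1=0\}$. By Zariski density,~$g$ is regular and non-zero at some point~$(0,z_2,\ldots,z_n)$ with~$z_2,\ldots,z_n>0$. The cube contains all nearby real points with~$z_1>0$, so absolute convergence forces~$m\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: linear forms}]
By Lemma~\ref{lem: integrable}, an integrable form~$\omega$ has a class in~$\Z^{(n)}_\dR$. Let~$a_0(\omega)$, $a_2(\omega),\ldots,a_n(\omega)\in\Q$ be its coordinates in the basis~$(v_0,v_2,\ldots,v_n)$. Part (1) follows from~\eqref{eq: matrix} on pairing this class with~$\varphi_0=[\square_n]$ and with~$\varphi_k=[\sigma_k]$.

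We have~$\tau(\varepsilon(s,u))=\varepsilon(-s,u)$, and~$s\mapsto -s$ maps~$\gamma_j$ to~$\gamma_{-j}$ preserving the orientation. So~$\tau_*c_j=c_{-j}$, up to a rotation of the parameter~$\theta$. Since~$L_{-j}(z)=L_j(-z)$, formula~\eqref{eq: sigma} gives~$\tau_*\sigma_k=(-1)^{k-1}\sigma_k$. Thus~$\int_{\sigma_k}\tau^*\omega=(-1)^{k-1}\int_{\sigma_k}\omega$, and~$a_k(\omega)=0$ whenever~$\tau^*\omega=(-1)^k\omega$.
\end{proof}

\begin{ex}
For~$n=3$ we find~$\sigma_2=\frac12(c_1-c_{-1})$ and~$\sigma_3=c_1-2c_0+c_{-1}$. For~$\omega=x_3\,dx_1dx_2dx_3/(1-t)$, taking the residue in~$s$ gives
$$\int_{c_j}\omega=2\pi i\,(2\pi ij)^2\int_0^1(1-u_3)\,e^{-2\pi iju_3}\,du_3=(2\pi i)^2\,j\ .$$
Hence~$a_2(\omega)=1$ and~$a_3(\omega)=0$. This agrees with~$\int_{[0,1]^3}\omega=\sum_{m\geq 1}\frac{1}{m^2(m+1)}=\zeta(2)-1$.
\end{ex}

\begin{thebibliography}{Dup18}

\bibitem[BD25]{browndupont}
F.~Brown and C.~Dupont, \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.

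\bibitem[Beu79]{beukers}
F.~Beukers, \emph{A note on the irrationality of~$\zeta(2)$ and~$\zeta(3)$}, Bull. London Math. Soc. \textbf{11} (1979), 268--272.

\bibitem[BR01]{ballrivoal}
K.~Ball and T.~Rivoal, \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. \textbf{146} (2001), 193--207.

\bibitem[Del74]{hodge3}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{44} (1974), 5--77.

\bibitem[DF25]{dupontfresan}
C.~Dupont and J.~Fres\'an, \emph{A construction of the polylogarithm motive}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article 3.

\bibitem[DG05]{delignegoncharov}
P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem[DM91]{deningermurre}
C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991), 201--219.

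\bibitem[Dup18]{dupont}
C.~Dupont, \emph{Odd zeta motive and linear forms in odd zeta values}, with a joint appendix with D.~Zagier, Compos. Math. \textbf{154} (2018), 342--379; arXiv:1601.00950.

\bibitem[Hub00]{huber}
A.~Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. \textbf{9} (2000), 755--799; corrigendum, ibid. \textbf{13} (2004), 195--207.

\bibitem[Lev93]{levine}
M.~Levine, \emph{Tate motives and the vanishing conjectures for algebraic~$K$-theory}, in: Algebraic~$K$-theory and algebraic topology (Lake Louise, 1991), Kluwer, 1993, 167--188.

\bibitem[RV96]{rhinviola}
G.~Rhin and C.~Viola, \emph{On a permutation group related to~$\zeta(2)$}, Acta Arith. \textbf{77} (1996), 23--56.

\bibitem[Tot14]{totaro}
B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma \textbf{2} (2014), e17.

\bibitem[Voe00]{voevodsky}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, Princeton Univ. Press, 2000, 188--238.

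\end{thebibliography}

\end{document}
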